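\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\classNP}{\ensuremath{\mathrm{NP}}}

\begin{document}

\title{Induced Minors in Graphs of Bounded Chordality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The {\sc $H$-Induced Minor} problem asks whether a graph can be turned into a fixed graph~$H$ by deleting vertices and contracting edges. For every~$H$, it is known to be polynomial-time solvable on chordal graphs, AT-free graphs and $P_t$-free graphs. Each of these classes has bounded chordality, that is, induced cycles of bounded length. We settle the complexity of the problem for graphs of bounded chordality.

\medskip\noindent
We give a tree $T$ on 14 vertices for which {\sc $T$-Induced Minor} is \classNP-complete on weakly chordal comparability graphs. Thus hardness sets in as soon as induced cycles of length~4 are allowed.

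\medskip\noindent
We also identify a condition that does guarantee tractability. Call a graph $P_t$-eliminable if each of its non-empty induced subgraphs has a vertex that is not central in an induced $t$-vertex path. For $t=3$ these are the chordal graphs. We prove that {\sc $H$-Induced Minor} is polynomial-time solvable for every $H$ when $t\leq 5$, whereas {\sc $T$-Induced Minor} is \classNP-complete when $t\geq 6$. Our algorithm handles chordal graphs and AT-free graphs at once. It also covers all complements of perfectly orderable graphs, and in particular all chordal bipartite graphs.
\end{abstract}

\section{Introduction}\label{s-intro}

A graph $H$ is an {\it induced minor} of a graph $G$ if it can be obtained from $G$ by vertex deletions and edge contractions. Deciding this for a pair $(G,H)$ is the {\sc Induced Minor} problem, and we write {\sc $H$-Induced Minor} when $H$ is fixed. If edge deletions are permitted too, then every fixed $H$ can be detected in cubic time~\cite{RS95}. Without them, the problem is \classNP-complete for some fixed graph~$H$, as Fellows, Kratochv\'il, Middendorf and Pfeiffer~\cite{FKMP95} proved.

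Tractability for all $H$ is regained on several classes that exclude long induced cycles. A graph is {\it $\ell$-chordal} if its induced cycles have at most $\ell$ vertices. A class has {\it bounded chordality} if all its members are $\ell$-chordal for some constant~$\ell$.

\medskip\noindent
{\bf Research Question.}
{\it Is {\sc $H$-Induced Minor} polynomial-time solvable on $\ell$-chordal graphs for all fixed $H$ and $\ell$? If not, how far does tractability extend beyond chordal graphs?}

\subsection{Known Results}

On general graphs, the hard pattern of~\cite{FKMP95} has 68 vertices. Korhonen and Lokshtanov~\cite{KL24} found a hard tree, on more than $2^{300}$ vertices, and Aboulker et al.~\cite{ABPT25} found a hard subcubic graph. In the other direction, Eagling-Vose et al.~\cite{EMPT26} completed the proof that every graph on at most five vertices, and every forest on at most seven, can be detected in polynomial time.

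For every fixed $H$, polynomial-time algorithms were given by Belmonte et al.~\cite{BGHHKP14} for chordal graphs, by Golovach, Kratsch and Paulusma~\cite{GKP13} for AT-free graphs, and by Dallard et al.~\cite{DDHP25} for $P_t$-free graphs. These graphs are $3$-chordal, $5$-chordal and $t$-chordal, respectively. The problem can also be solved along a given decomposition of bounded mim-width, by the meta-theorem of~\cite{BDJ23}. However, mim-width is already unbounded for chordal bipartite graphs~\cite{BCM15}, which are the bipartite $4$-chordal graphs.

The papers~\cite{BGHHKP14,GKP13} are closest to ours. Both use {\sc Set-Restricted Disjoint Paths}, the version of {\sc Disjoint Paths} in which each path has a list of permitted vertices.\footnote{As we recall it, the concluding discussion of~\cite{GKP13} raises the extension to bounded chordality and notes that the set-restricted problem is \classNP-complete for two paths in $4$-chordal graphs. We have not re-checked this attribution, and no proof below uses it. We claim no novelty for the hardness of the set-restricted problem.} Hardness of that problem would not by itself answer the research question, since an instance of {\sc $H$-Induced Minor} has neither terminals nor lists.

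\subsection{Our Main Results}

The first part of the question has a negative answer, unless $\mathrm{P}=\classNP$. Let $T$ be the tree that consists of two adjacent vertices, each with three pendant paths of length~2. We prove that {\sc $T$-Induced Minor} is \classNP-complete for $4$-chordal graphs, and even for $3$-colourable weakly chordal comparability graphs (Theorem~\ref{t-hard}).

For the second part, we consider elimination orderings. The {\it central} vertices of a path are its middle vertex if it has an odd number of vertices, and its two middle vertices otherwise. For $t\geq 3$, we call $G$ {\it $P_t$-eliminable} if every non-empty induced subgraph $G'$ of $G$ has a vertex that is not central in any induced $P_t$ of $G'$. These classes grow with $t$. The case $t=3$ gives the chordal graphs~\cite{Di61}, and the case $t=4$ corresponds to the semi-perfect elimination of Jamison and Olariu~\cite{JO88}.

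We solve {\sc Induced Minor} on $n$-vertex $P_5$-eliminable graphs in $n^{O(h^2)}$ time, where $h=|V_H|+|E_H|$ (Theorem~\ref{t-im}). The graphs in our hardness proof are $P_6$-eliminable, so this determines the exact threshold for $t$. The exponent must depend on $H$ unless $\mathrm{FPT}=\mathrm{W}[1]$, because of the parameterized hardness for AT-free graphs~\cite{GKP13}.

The algorithm sweeps through the elimination ordering and extends several paths at once, as in the pebbling algorithm for acyclic digraphs~\cite{FHW80}. To keep a path induced, it looks only at its last few vertices. This device was used for AT-free graphs by Golovach, Paulusma and van Leeuwen~\cite{GPV22}. In our setting it does not keep the paths disjoint, since one path may later need a vertex that another has already passed. Our main structural result (Lemma~\ref{l-six}) says that the past of one path and the future of another share at most six vertices. This lets us compress the tables by linear algebra, in the manner of the rank-based approach of Bodlaender et al.~\cite{BCKN15}.

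\subsection{Applications to Other Classes and Problems}

The $P_5$-eliminable graphs include all chordal graphs, AT-free graphs, $P_5$-free graphs and complements of perfectly orderable graphs (Lemma~\ref{l-classes}). Hence we obtain one proof of the induced minor results of~\cite{BGHHKP14,GKP13}, together with cases that appear to be new, such as chordal bipartite graphs and house-free $4$-chordal graphs. Our result does not subsume the one for $P_t$-free graphs when $t\geq 6$.

On the same class, we also solve {\sc Set-Restricted Disjoint Paths} for a fixed number of paths (Theorem~\ref{t-paths}), and we detect induced subdivisions of any fixed graph (Corollary~\ref{c-itm}).

\section{Preliminaries}\label{s-pre}

Graphs are finite, simple and undirected. For a vertex set $X$, let $N[X]$ consist of $X$ and all vertices with a neighbour in $X$, and let $N(X)=N[X]\setminus X$. Two disjoint sets are {\it complete} to each other if all edges between them are present, and {\it anticomplete} if none is. We write $P_t$ for the path on $t$ vertices. Paths in a graph are viewed as sequences of vertices, and the empty sequence is allowed. The subpath of $R$ from $x$ to $y$ is denoted by $R[x,y]$.

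A {\it model} of $H$ in $G$ is a family of pairwise disjoint, non-empty, connected sets $X_v\subseteq V_G$ $(v\in V_H)$, called {\it bags}, such that there is an edge between distinct bags $X_u$ and $X_v$ exactly when $uv\in E_H$. Such a model exists if and only if $H$ is an induced minor of~$G$.

A graph is {\it weakly chordal} if it and its complement are $4$-chordal. A {\it comparability graph} is a graph with a transitive orientation. A graph is {\it AT-free} if it has no three pairwise non-adjacent vertices, each two of which are connected by a path avoiding the closed neighbourhood of the third. A graph is {\it perfectly orderable}~\cite{Ch84} if its vertices can be ordered so that no induced path $abcd$ has $a<b$ and $d<c$. The {\it house} is the complement of $P_5$.

A {\it $P_t$-elimination ordering} is a vertex ordering in which the smallest vertex of an induced $P_t$ is never central. A graph is $P_t$-eliminable if and only if it has such an ordering. For fixed $t$, one is found in polynomial time by repeatedly removing any vertex that is not central in an induced $P_t$ of the remaining graph.

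The AT-free case of the next lemma also follows from the work of Corneil, Olariu and Stewart~\cite{COS99} on admissible vertices. We include a short argument.

\begin{lemma}\label{l-classes}
Chordal graphs, $P_5$-free graphs, AT-free graphs and complements of perfectly orderable graphs are $P_5$-eliminable.
\end{lemma}

\begin{proof}
All four classes are closed under taking induced subgraphs. So it suffices to find, in each non-empty member $G$, a vertex that is not the middle of an induced $P_5$. In a chordal graph take a simplicial vertex, and in a $P_5$-free graph take any vertex.

For AT-free graphs we use induction, the case of complete graphs being trivial. Choose a vertex $x$ and a component $C$ of $G-N[x]$ with $|C|$ maximum over all such choices. Put $M=V_G\setminus N[C]$, so that $x\in M\neq V_G$. By maximality, $M$ is complete to $N(C)$. It is also anticomplete to $C$. By induction, some $y\in M$ is not the middle of an induced $P_5$ of $G[M]$. Suppose that $uaybv$ is an induced path of $G$. As $P_5$ has no non-trivial module, $y$ is the only vertex of this path in $M$. Hence $u,v\in C$. Now the paths $uay$ and $ybv$, together with a path from $u$ to $v$ in $C$, show that $G$ is not AT-free, a contradiction.

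Finally, let $<$ be a perfect order of the complement of $G$. Suppose that the smallest vertex of $G$ is the middle vertex of an induced path $x_1x_2x_3x_4x_5$. Then $x_3x_1x_4x_2$ and $x_3x_5x_2x_4$ are induced paths of the complement. The first forces $x_4<x_2$ and the second forces $x_2<x_4$, a contradiction. \qed
\end{proof}

The last lemma of this section is a standard inclusion-matrix argument, used here as in the rank-based approach~\cite{BCKN15}.

\begin{lemma}\label{l-rank}
Given a family $\mathcal F$ of subsets of $\{1,\ldots,n\}$ and an integer $c\geq 1$, one can compute, in time polynomial in $|\mathcal F|$ and $(n+1)^c$, a subfamily $\mathcal F'$ of size at most $(n+1)^c$ with the following property. If a set $Y$ satisfies $|X\cap Y|\leq c$ for all $X\in\mathcal F$ and is disjoint from some member of $\mathcal F$, then it is disjoint from some member of $\mathcal F'$.
\end{lemma}

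\begin{proof}
For a set $X$, let $v_X$ be the vector over $\mathrm{GF}(2)$ whose coordinates are indexed by the subsets $Z\subseteq\{1,\ldots,n\}$ of size at most $c$, with entry~$1$ exactly when $Z\subseteq X$. There are at most $(n+1)^c$ coordinates. By Gaussian elimination, choose $\mathcal F'\subseteq\mathcal F$ whose vectors form a basis of the span of $\{v_X\mid X\in\mathcal F\}$.

If $|X\cap Y|\leq c$, then $\langle v_X,v_Y\rangle\equiv 2^{|X\cap Y|}\pmod 2$, which is non-zero exactly when $X\cap Y=\emptyset$. A linear functional that is non-zero on some vector of the span is non-zero on some vector of the basis. \qed
\end{proof}

\section{Constrained Disjoint Paths}\label{s-paths}

Our algorithmic results rest on the following problem, which we call {\sc Constrained Disjoint Paths}. The input is a graph $G$, vertex pairs $(s_1,t_1),\ldots,(s_k,t_k)$, lists $L_1,\ldots,L_k\subseteq V_G$ and a graph $F$ on $\{1,\ldots,k\}$. We allow $s_i=t_i$. A {\it solution} consists of pairwise vertex-disjoint paths $R_1,\ldots,R_k$ such that
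\begin{itemize}
\item[1.] $R_i$ goes from $s_i$ to $t_i$ and uses only vertices of $L_i$; and
\item[2.] $R_i$ and $R_j$ are anticomplete whenever $ij\in E_F$.
\end{itemize}
When $F$ has no edges, this is {\sc Set-Restricted Disjoint Paths}.

Throughout this section, $G$ is $P_5$-eliminable and its vertices are named $1,\ldots,n$ along a $P_5$-elimination ordering. We use the ordering only through the following immediate consequence of its definition.

\medskip\noindent
$(*)$ {\it The smallest vertex of an induced path is one of its first two or last two vertices.}

\medskip\noindent
In particular, $G$ is $5$-chordal: the smallest vertex of a longer induced cycle would be the middle of an induced $P_5$. We proceed in three phases.

\medskip\noindent
{\bf Phase 1.} Cut each path into two pieces that follow the ordering.

\smallskip\noindent
{\bf Phase 2.} Determine how such pieces can interact.

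\smallskip\noindent
{\bf Phase 3.} Find the pieces by dynamic programming.

\subsection{Phase 1: Ascending Paths}

The {\it height} of an edge is its smaller end-vertex. A path is {\it ascending} if it is induced and the heights of its edges are non-decreasing along the path. For an induced path, this is equivalent to each of the following:
\begin{itemize}
\item there are no three consecutive vertices $x,y,z$ with $z<\min\{x,y\}$;
\item the smallest vertex of each non-empty subpath is one of the first two vertices of that subpath.
\end{itemize}
The {\it tail} of a path is the subpath formed by its last four vertices, or the whole path if it has fewer than four.

\begin{lemma}\label{l-split}
For every induced path $q_1\ldots q_m$ with $m\geq 2$, there is an index $j<m$ such that $q_1\ldots q_j$ and $q_mq_{m-1}\ldots q_{j+1}$ are both ascending.
\end{lemma}

\begin{proof}
Let $h_i$ be the height of $q_iq_{i+1}$. There are no indices $a<b<c$ with $h_b<\min\{h_a,h_c\}$, as otherwise $q_a\ldots q_{c+1}$ would violate~$(*)$. Choose $j$ with $h_j$ maximum. If $h_i>h_{i+1}$ for some $i<j$, then $i+1<j$ and $i,i+1,j$ is such a triple. Hence $h_1\leq\cdots\leq h_j$. By symmetry, $h_{m-1}\leq\cdots\leq h_j$. \qed
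\end{proof}

\subsection{Phase 2: Structural Results}

We first show that anticompleteness only has to be checked at the tails.

\begin{lemma}\label{l-tails}
Let $Q$ and $R$ be disjoint ascending paths. If each of them is anticomplete to the tail of the other, then $Q$ and $R$ are anticomplete.
\end{lemma}

\begin{proof}
Write $Q=q_1q_2\ldots$ and $R=r_1r_2\ldots$, and suppose that $q_ir_j$ is an edge with $i+j$ maximum. Neither $q_i$ nor $r_j$ lies in a tail, so $q_{i+3}$ and $r_{j+3}$ exist. By maximality, the path
\[q_{i+3}\,q_{i+2}\,q_{i+1}\,q_i\,r_j\,r_{j+1}\,r_{j+2}\,r_{j+3}\]
is induced. As $Q$ and $R$ are ascending, its smallest vertex is one of $q_{i+1},q_i,r_j,r_{j+1}$. This contradicts~$(*)$. \qed
\end{proof}

Tails also determine how a path can be continued. The proof is the short-chord argument of~\cite{GPV22}.

\begin{lemma}\label{l-glue}
Let $Q$ and $RX$ be ascending paths, where $RX$ is the concatenation of $R$ and $X$. If $Q$ and $R$ have the same tail and $X$ is disjoint from $Q$, then $QX$ is an ascending path with the same tail as $RX$.
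\end{lemma}

\begin{proof}
Clearly $QX$ is a path with the same tail as $RX$. Each of its subpaths on at most five vertices is a subpath of $Q$ or of $RX$, and so is ascending. If $QX$ had a chord, then a chord whose ends are closest on $QX$ would close an induced cycle on at least six vertices, which is impossible. Hence $QX$ is induced. The remaining condition concerns only three consecutive vertices at a time. \qed
\end{proof}

The next lemma is the heart of the algorithm.

\begin{lemma}\label{l-six}
Let $Q$ be an ascending path whose last vertex is at most $\tau$, and let $R$ be an induced path all of whose vertices are larger than $\tau$. Then $Q$ and $R$ have at most six common vertices.
\end{lemma}

\begin{proof}
Call a vertex {\it low} if it is at most $\tau$, and {\it high} otherwise. Suppose that $z_1,\ldots,z_7$ are common vertices, listed in their order on $R$. Since $Q$ is ascending and ends in a low vertex, every edge of $Q$ has a low end. The vertices $z_i$ are high. Hence each of them has a successor on $Q$, and its neighbours on $Q$ are low and so do not lie on $R$. As $Q$ is induced, $z_1,\ldots,z_7$ are pairwise non-adjacent.

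\begin{quote}
(C1) If $w$ is a neighbour on $Q$ of $z_3$ or of $z_5$, then the neighbours of $w$ on $R[z_2,z_6]$ are pairwise adjacent.
\end{quote}
The vertex $w$ has at most two neighbours on $Q$, and one of them is $z_3$ or $z_5$. So there are $z\in\{z_1,z_2\}$ and $z'\in\{z_6,z_7\}$ that are not adjacent to $w$. Let $x$ and $y$ be the first and last neighbour of $w$ on $R[z,z']$. The predecessor $x^-$ of $x$ and the successor $y^+$ of $y$ lie on $R[z,z']$ and are not adjacent to $w$. If $x$ and $y$ were distinct and non-adjacent, then $x^-xwyy^+$ would be an induced path whose only low vertex is $w$, contradicting~$(*)$. Hence $x$ and $y$ are equal or consecutive on $R$, and (C1) follows.

\medskip
Write $\{z_3,z_5\}=\{a,b\}$, where $a$ precedes $b$ on $Q$. Let $K$ consist of $a$ and its two neighbours on $R$. Then $K$ lies on $R[z_2,z_6]$. The distance between $a$ and $b$ on $R$ is at least~4, so $b\notin N[K]$. Let $b^-$ and $b^+$ be the predecessor and successor of $b$ on $Q$. They are low, so they are not in $K$. By (C1), they have no neighbour in $K$. Thus the three consecutive vertices $b^-,b,b^+$ of $Q$ all lie outside $N[K]$.

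Write $Q=q_1q_2\ldots$, and let $q_j$ be the last vertex before $b^-$ that belongs to $N[K]$. It exists because $a\in K$. Then $q_{j+1},q_{j+2},q_{j+3}$ exist and lie outside $N[K]$. In particular, $q_j\notin K$, so $q_j$ has a neighbour in $K$. It is not adjacent to all of $K$. Otherwise it would be a neighbour of $a$ on $Q$ with two non-adjacent neighbours on $R[z_2,z_6]$, contrary to (C1).

Since $K$ is connected, there are adjacent vertices $x,y\in K$ such that $q_j$ is adjacent to $x$ but not to $y$. Hence
\[y\,x\,q_j\,q_{j+1}\,q_{j+2}\,q_{j+3}\]
is an induced path. The vertices $x$ and $y$ are high, one of $q_j,q_{j+1}$ is low, and $Q$ is ascending. So the smallest vertex of this path is $q_j$ or $q_{j+1}$, contradicting~$(*)$. \qed
\end{proof}

\subsection{Phase 3: Dynamic Programming}

\begin{lemma}\label{l-dp}
Given vertices $s_1,\ldots,s_k$, lists $L_1,\ldots,L_k$ and non-empty vertex sequences $\sigma_1,\ldots,\sigma_k$, one can decide in $n^{O(k^2)}$ time whether there are pairwise disjoint ascending paths $R_1,\ldots,R_k$ such that each $R_i$ starts in $s_i$, lies in $L_i$ and has tail $\sigma_i$.
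\end{lemma}

\begin{proof}
A {\it partial solution} is a tuple $(Q_1,\ldots,Q_k)$ of pairwise disjoint ascending paths, where each $Q_i$ lies in $L_i$ and either is empty or starts in $s_i$. Its {\it type} is the tuple of its tails, and its {\it vertex set} is the union of its paths.

\medskip\noindent
{\bf Table construction.}
We compute sets $\mathcal T_0,\ldots,\mathcal T_n$ of partial solutions. The only member of $\mathcal T_0$ is the tuple of empty paths. For $\tau\geq 1$, the {\it candidates} are the members of $\mathcal T_{\tau-1}$ and all partial solutions obtained from them by appending one or two vertices to one path. For each type, we apply Lemma~\ref{l-rank} with $c=6k^2$ to the vertex sets of the candidates of that type. For each retained vertex set, we put one corresponding candidate into $\mathcal T_\tau$. We return {\tt yes} if and only if $\mathcal T_n$ has a member of type $(\sigma_1,\ldots,\sigma_k)$.

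There are at most $(n+1)^{4k}$ types, so $|\mathcal T_\tau|\leq(n+1)^{4k+6k^2}$. Each member gives at most $1+k(n+n^2)$ candidates. The running time is therefore $n^{O(k^2)}$.

\medskip\noindent
{\bf Correctness.}
The tables contain only partial solutions, so an answer {\tt yes} is correct. Conversely, let $R_1,\ldots,R_k$ be paths as in the statement. Let $R_i^\tau$ be the shortest initial subpath of $R_i$ that contains all vertices of $R_i$ that are at most $\tau$. Call the rest of $R_i$ its {\it remainder} at $\tau$, and let $Y^\tau$ be the union of the $k$ remainders. Each $R_i^\tau$ is empty or ends in a vertex that is at most $\tau$, and each remainder is an induced path on vertices larger than $\tau$. We prove by induction:
\begin{quote}
$\mathcal T_\tau$ has a member that is disjoint from $Y^\tau$ and has the same type as $(R_1^\tau,\ldots,R_k^\tau)$.
\end{quote}
For $\tau=n$, this shows that the algorithm returns {\tt yes}. The case $\tau=0$ is clear. Let $(Q_1,\ldots,Q_k)\in\mathcal T_{\tau-1}$ be a member as claimed for $\tau-1$.

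We first find a candidate with the two required properties. If $\tau\notin Y^{\tau-1}$, then no initial subpath changes, and $(Q_1,\ldots,Q_k)$ itself is such a candidate. Otherwise $\tau$ is the smallest vertex of the remainder of some $R_i$ at $\tau-1$. As $R_i$ is ascending, $\tau$ is one of the first two vertices of this remainder. So $R_i^\tau=R_i^{\tau-1}X$, where $X$ has one or two vertices, and the other initial subpaths do not change. Since $X$ lies in $Y^{\tau-1}$, it is disjoint from all of $Q_1,\ldots,Q_k$. By Lemma~\ref{l-glue}, replacing $Q_i$ by $Q_iX$ gives a candidate of the required type. It is disjoint from $Y^\tau=Y^{\tau-1}\setminus X$.

Now consider an arbitrary candidate of this type. Each of its non-empty paths ends in a vertex that is at most $\tau$. By Lemma~\ref{l-six}, each of its $k$ paths meets each of the $k$ remainders in at most six vertices. Its vertex set thus meets $Y^\tau$ in at most $6k^2$ vertices. By Lemma~\ref{l-rank}, some retained candidate of this type is disjoint from $Y^\tau$. \qed
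\end{proof}

\begin{theorem}\label{t-paths}
{\sc Constrained Disjoint Paths} can be solved in $n^{O(k^2)}$ time for $P_5$-eliminable graphs.
\end{theorem}

\begin{proof}
For each $i$ with $s_i\neq t_i$, we seek two ascending {\it pieces} with {\it parent} $i$, one starting in $s_i$ and the other in $t_i$. If $s_i=t_i$, we seek a single piece with parent $i$, whose tail is prescribed to be the one-vertex path $s_i$.

We enumerate the $n^{O(k)}$ ways to prescribe non-empty tails for the other pieces, subject to the condition that two pieces with the same parent end in adjacent vertices. The list of a piece with parent $i$ is obtained from $L_i$ by removing every vertex that has a neighbour in the prescribed tail of a piece with parent $j$, where $ij\in E_F$. We then apply Lemma~\ref{l-dp} to the at most $2k$ pieces.

Suppose that some call succeeds. By Lemma~\ref{l-tails}, pieces whose parents are adjacent in $F$ are anticomplete. Joining the pieces with a common parent at their last vertices gives a solution.

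Conversely, suppose that a solution exists. After taking shortcuts, its paths are induced. Lemma~\ref{l-split} cuts them into ascending pieces. For the tails of these pieces, each piece lies in its list, so the corresponding call succeeds. \qed
\end{proof}

\section{Induced Minors and Induced Subdivisions}\label{s-im}

In this section $h=|V_H|+|E_H|$, and we may assume that $|V_H|\leq n$. The reductions to disjoint paths follow the usual pattern (compare~\cite{BGHHKP14,GKP13,GPV22}).

\begin{theorem}\label{t-im}
{\sc Induced Minor} can be solved in $n^{O(h^2)}$ time for $P_5$-eliminable graphs.
\end{theorem}

\begin{proof}
An {\it outline} consists of an integer $k\leq 8h$, vertex pairs $(s_1,t_1),\ldots,(s_k,t_k)$ of $G$ and a surjection $\lambda\colon\{1,\ldots,k\}\to V_H$. Two indices $i\neq j$ {\it touch} if one of $s_i,t_i$ is adjacent to one of $s_j,t_j$. The outline is {\it valid} if
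\begin{itemize}
\item[a)] for each $v\in V_H$, the touching pairs form a connected graph on $\lambda^{-1}(v)$; and
\item[b)] for each $uv\in E_H$, some index in $\lambda^{-1}(u)$ touches some index in $\lambda^{-1}(v)$.
\end{itemize}
For each of the $n^{O(h)}$ valid outlines we apply Theorem~\ref{t-paths}. All lists are $V_G$, and $ij\in E_F$ exactly when $\lambda(i)$ and $\lambda(j)$ are distinct and non-adjacent in $H$. If there is a solution, let $X_v$ be the union of the paths with index in $\lambda^{-1}(v)$. By a), b) and the choice of $F$, these sets form a model of $H$.

Conversely, let $(X_v)$ be a model of $H$. For each $uv\in E_H$, choose an edge between $X_u$ and $X_v$. Let $A_v$ be the set of ends of chosen edges in $X_v$; if $v$ is isolated, let $A_v$ consist of any one vertex of $X_v$. Take a minimal subtree $D_v$ of $G[X_v]$ that contains $A_v$. Let $B_v$ consist of $A_v$ and the vertices of degree at least~3 in $D_v$. All leaves of $D_v$ are in $A_v$, so $|B_v|\leq 2|A_v|$. Moreover, $D_v-B_v$ consists of fewer than $|B_v|$ paths.

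These paths and the single vertices of $B_v$ partition $D_v$ into at most $4|A_v|$ paths, which we label $v$. Each edge of $D_v$ between two of these paths joins end-vertices, and so does each chosen edge. The total number of paths is at most $4(|V_H|+2|E_H|)\leq 8h$. Their ends and labels therefore form a valid outline, and the paths solve the corresponding instance. \qed
\end{proof}

Hayward~\cite{Ha97} proved that every house-free $4$-chordal graph is the complement of a perfectly orderable graph. With Lemma~\ref{l-classes}, this gives the following. No perfect order needs to be supplied, as the algorithm computes its own ordering.

\begin{corollary}\label{c-classes}
For every graph $H$, {\sc $H$-Induced Minor} is polynomial-time solvable for complements of perfectly orderable graphs, and in particular for house-free $4$-chordal graphs and for chordal bipartite graphs.
\end{corollary}

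For AT-free graphs, polynomial-time solvability of the next problem for fixed $H$ was shown in~\cite{GPV22}.

\begin{corollary}\label{c-itm}
One can decide in $n^{O(h^2)}$ time whether a $P_5$-eliminable graph $G$ has an induced subgraph that is a subdivision of $H$.
\end{corollary}

\begin{proof}
Enumerate the injections $\phi\colon V_H\to V_G$ that map non-adjacent vertices to non-adjacent vertices. For each $uv\in E_H$ with $\phi(u)\phi(v)\notin E_G$, enumerate a neighbour of $\phi(u)$ and a neighbour of $\phi(v)$. Ask for a path between them that avoids $\phi(u)$, $\phi(v)$ and $N[\phi(V_H\setminus\{u,v\})]$. Apply Theorem~\ref{t-paths} with $F$ complete.

An induced subdivision of $H$ gives a solution for one of these choices. Conversely, given a solution, extend the path for $uv$ by $\phi(u)$ and $\phi(v)$, and shorten it to an induced path between these two vertices. The resulting paths and $\phi(V_H)$ induce a subdivision of $H$. \qed
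\end{proof}

\section{Weakly Chordal Graphs}\label{s-hard}

We denote the two adjacent vertices of degree~4 in $T$ by $c$ and $d$. The six components of $T-\{c,d\}$ are the {\it legs}. Each leg is an edge, and its {\it inner} vertex is the one adjacent to $c$ or $d$. The vertex $c$ and its three legs induce the once-subdivided claw $S_{2,2,2}$, and so do $d$ and its three legs.

We reduce from the version of {\sc Satisfiability} in which each variable occurs exactly twice positively and once negatively. This version is obtained from $3$-{\sc Sat} with a linear increase in size, following Tovey~\cite{To84}. Replace the occurrences of each variable by new variables $y_1,\ldots,y_j$, and add the clauses $\neg y_i\vee y_{i+1}$ with indices taken cyclically. Then negate each variable that occurs negatively twice.

Let $\Phi$ be such a formula, with variables $x_1,\ldots,x_r$ and clauses $C_1,\ldots,C_m$. Let $p_i,p_i'$ be the positive occurrences of $x_i$, and let $\bar p_i$ be its negative occurrence. We view the clauses as a partition of the set $S$ of all $3r$ occurrences. The graph $G$ is built on the independent set $S$ as follows.
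\begin{itemize}
\item[$\bullet$] Add $U=\{u_0,\ldots,u_{2r}\}$. Join $p_i$ to $u_{2i-2},u_{2i-1}$, join $p_i'$ to $u_{2i-1},u_{2i}$, and join $\bar p_i$ to $u_{2i-2},u_{2i-1},u_{2i}$.
\item[$\bullet$] Add $W=\{w_0,\ldots,w_m\}$, and join every occurrence in $C_j$ to $w_{j-1}$ and $w_j$.
\item[$\bullet$] Make $U$ complete to $W$.
\item[$\bullet$] Add $A=\{a_1,a_2,a_3,b_1,b_2,b_3\}$. Join $a_1$ to $u_0$, $a_2$ to $u_{2r}$, and $a_3$ to all of $U$. Join $b_1$ to $w_0$, $b_2$ to $w_m$, and $b_3$ to all of $W$.
\item[$\bullet$] For each $v\in A$, add a {\it pendant} vertex $v^*$ adjacent only to $v$.
\end{itemize}
The graph $G$ has $5r+m+14$ vertices. The sets $U$, $W$ and $I=S\cup A$ are independent.

\begin{lemma}\label{l-class}
The graph $G$ is a $3$-colourable, weakly chordal, $P_6$-eliminable comparability graph.
\end{lemma}

\begin{proof}
The sets $U$, $W$ and $I$ give a $3$-colouring, in which the pendant vertices receive the colour of $U$. Orient the edges from $U$ to $I\cup W$, from $I$ to $W$, from $a_j^*$ to $a_j$, and from $b_j$ to $b_j^*$. Every directed path of length~2 goes from $U$ through $S$ to $W$, so the orientation is transitive. The complement of a comparability graph is $4$-chordal~\cite{Ga67}. It remains to prove that $G$ is $4$-chordal and $P_6$-eliminable.

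Let $Z$ be an induced $P_6$ or an induced cycle of length at least~5, and assume that $Z$ has no pendant vertex of $G$. Then $Z$ has at least five edges, each with an end in $U\cup W$. Suppose that $Z$ meets both $U$ and $W$. Its vertices in $U\cup W$ then induce a complete bipartite subgraph of $Z$, which must be $P_2$ or $P_3$. These vertices are incident with at most four edges of $Z$, a contradiction. So $Z$ lies in one of the bipartite graphs $G[U\cup I]$ and $G[W\cup I]$.

The neighbours in $U$ of any vertex of $I$ have consecutive indices. This implies:
\begin{quote}
$(\dagger)$ An induced $P_5$ of $G[U\cup I]$ with middle vertex $u_i$ has an end $u_j$ with $j<i$.
\end{quote}
Indeed, if its ends are $u_j$ and $u_l$ with $i<j<l$, then the vertex between $u_i$ and $u_l$ on the path is adjacent to $u_j$. The same statement holds for $W$.

If $Z$ is a cycle, then it has length at least~6. Its vertex of $U$ or $W$ with the least index contradicts~$(\dagger)$. Hence $G$ is $4$-chordal.

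Now order the vertices of $G$ as follows: the pendant vertices, then $u_0,\ldots,u_{2r}$, then $w_0,\ldots,w_m$, and finally $I$. Suppose that the smallest vertex of an induced $P_6$ is central. That vertex is not pendant, so the path has no pendant vertex and lies in $G[U\cup I]$ or $G[W\cup I]$. Its smallest vertex is therefore its vertex of $U$ or $W$ with the least index. As this vertex is the middle of a subpath on five vertices, we again contradict~$(\dagger)$. \qed
\end{proof}

The next lemma will force the legs of $T$ onto the six edges $vv^*$.

\begin{lemma}\label{l-claw}
Neither $G-(W\cup\{a_3\})$ nor $G-(U\cup\{b_3\})$ has $S_{2,2,2}$ as an induced minor.
\end{lemma}

\begin{proof}
Each of the two graphs has one large component, and its other components are single vertices or edges. Order the large components as
\[a_1^*,\,a_1,\,u_0,\;p_1,\bar p_1,u_1,p_1',u_2,\;\ldots,\;p_r,\bar p_r,u_{2r-1},p_r',u_{2r},\;a_2,\,a_2^*\]
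and
\[b_1^*,\,b_1,\,w_0,\;C_1,w_1,\;\ldots,\;C_m,w_m,\;b_2,\,b_2^*,\]
respectively, with each clause listed in any order. In both orderings, a vertex that lies between the ends of an edge is adjacent to one of these ends. Hence every path from a vertex before $y$ to a vertex after $y$ meets $N[y]$.

A model of $S_{2,2,2}$ would lie in the large component. Choose a vertex from each of its three leaf bags, and let $y$ be the middle one in the ordering. The bags of the centre and of the other two legs form a connected set. This set avoids $N[y]$ and has vertices on both sides of $y$, a contradiction. \qed
\end{proof}

\begin{theorem}\label{t-hard}
The {\sc $T$-Induced Minor} problem is \classNP-complete for graphs that are simultaneously weakly chordal, $P_6$-eliminable, $3$-colourable and comparability graphs. Assuming the Exponential Time Hypothesis, it cannot be solved in $2^{o(n)}$ time on these graphs.
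\end{theorem}

\begin{proof}
Membership in \classNP\ is clear. In view of Lemma~\ref{l-class}, we prove that $\Phi$ is satisfiable if and only if $T$ is an induced minor of $G$.

First take a satisfying assignment, and let $S^+$ be the set of true occurrences. Put $X_c=U\cup(S\setminus S^+)$ and $X_d=W\cup S^+$. The set $X_c$ is connected, because for each $i$ it contains either $\bar p_i$ or both $p_i$ and $p_i'$. The set $X_d$ is connected, because $S^+$ meets every clause. The two sets are disjoint and there is an edge between them. The vertices $a_j$ have neighbours in $X_c$ but not in $X_d$, and the reverse holds for the vertices $b_j$. Using the six edges $vv^*$ as legs, we obtain a model of $T$.

Now let $(X_v)$ be any model of $T$ in $G$. We prove three claims.

\begin{quote}
(C1) No bag of a leg vertex meets $U\cup W$.
\end{quote}
Let $v$ be a leg vertex; by the symmetry of $T$, assume that its leg is attached to $c$. The bags of $d$ and its three legs form a model of $S_{2,2,2}$ that avoids $N[X_v]$. If $X_v$ meets $U$, then $N[X_v]\supseteq W\cup\{a_3\}$. If $X_v$ meets $W$, then $N[X_v]\supseteq U\cup\{b_3\}$. Both cases contradict Lemma~\ref{l-claw}.

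\begin{quote}
(C2) Each vertex of $A$ has a neighbour in exactly one of $X_c$ and $X_d$. Each of these two bags has a neighbour in $A$ and is contained in $U\cup W\cup S$.
\end{quote}
By (C1), the two bags of a leg together form a connected set of at least two vertices in $G-(U\cup W)$. The only components of this graph with more than one vertex are the six edges $vv^*$. So the six legs occupy exactly these six edges, and their bags are single vertices. As $v^*$ has no neighbour other than $v$, the bag of the inner vertex is $\{v\}$. The claim now follows from the adjacencies of $T$.

\begin{quote}
(C3) After exchanging the names $c$ and $d$ if necessary, $\{u_0,u_{2r}\}\subseteq X_c\subseteq U\cup S$ and $\{w_0,w_m\}\subseteq X_d\subseteq W\cup S$.
\end{quote}
Applying (C2) to $a_3$ shows that exactly one of $X_c,X_d$ meets $U$. Applying it to $b_3$ shows that exactly one of them meets $W$. Both meet $U\cup W$, as both have a neighbour in $A$. So we may assume that $X_c\subseteq U\cup S$ and $X_d\subseteq W\cup S$. Applying (C2) to $a_1,a_2,b_1,b_2$ places $u_0,u_{2r},w_0,w_m$ in the stated bags.

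\medskip
Each clause $C_j$ separates $w_0$ from $w_m$ in $G[W\cup S]$. Hence $X_d$ contains an occurrence from every clause. Each of the sets $\{p_i,\bar p_i\}$ and $\{p_i',\bar p_i\}$ separates $u_0$ from $u_{2r}$ in $G[U\cup S]$, and so meets $X_c$. Hence $X_d$ never contains both a positive and a negative occurrence of the same variable. Making all occurrences in $X_d$ true therefore satisfies $\Phi$.

Finally, the number of vertices of $G$ is linear in the number of clauses of the original $3$-{\sc Sat} instance. The Exponential Time Hypothesis rules out an algorithm for $3$-{\sc Sat} that is subexponential in the number of clauses~\cite{IPZ01}. This gives the lower bound. \qed
\end{proof}

The lower bound is tight, as trying all assignments of vertices to bags takes $15^nn^{O(1)}$ time. Theorems~\ref{t-im} and~\ref{t-hard} together give two dichotomies.

\begin{corollary}\label{c-dich}
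Assume that $\mathrm{P}\neq\classNP$, and let $\ell,t\geq 3$.
\begin{itemize}
\item[a)] {\sc $H$-Induced Minor} is polynomial-time solvable on $\ell$-chordal graphs for every graph $H$ if and only if $\ell=3$.
\item[b)] {\sc $H$-Induced Minor} is polynomial-time solvable on $P_t$-eliminable graphs for every graph $H$ if and only if $t\leq 5$.
\end{itemize}
\end{corollary}

\section{Concluding Remarks}\label{s-con}

Excluding long induced cycles does not make induced minors easy to detect, even if long induced cycles are excluded from the complement as well. A $P_5$-elimination ordering does suffice, and a $P_6$-elimination ordering does not. We finish with three questions.

\subsection{Open Problem 1}
The graphs of Section~\ref{s-hard} contain triangles. For bipartite graphs, Corollary~\ref{c-classes} gives a polynomial-time algorithm when $\ell=4$. Is {\sc $H$-Induced Minor} \classNP-complete on bipartite $6$-chordal graphs for some fixed graph $H$?

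\subsection{Open Problem 2}
The quadratic exponent in Theorem~\ref{t-paths} comes from applying Lemma~\ref{l-six} separately to every pair of paths. Can {\sc Constrained Disjoint Paths} be solved in $n^{O(k)}$ time on $P_5$-eliminable graphs?

\subsection{Open Problem 3}
Our hardness proof uses two adjacent vertices of degree~4 in the pattern. Is {\sc $H$-Induced Minor} polynomial-time solvable on weakly chordal graphs whenever $H$ is subcubic? On general graphs, subcubic patterns can be hard~\cite{ABPT25}.

\end{document}
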